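\documentclass[leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Regular Toric Sasakian 5-Manifolds as Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian manifold, regular contact form, toric surface, link, blow-up}
\maketitle

\section{Introduction}

A {\it Sasakian structure} on a manifold $M$ consists of a Riemannian
metric $g$ and a complex structure $J$ on $\R_+\times M$ for which the cone
metric $dr^2+r^2g$ is K\"ahler. The {\it Reeb vector field}
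$\xi=J(r\partial_r)$ is tangent to $M=\{r=1\}$, and its metric dual $\eta$
is a contact form. On a closed manifold the structure is {\it regular} if
the flow of $\xi$ is a free circle action. In dimension five it is
{\it toric} if it is preserved by an effective action of $T^3$ whose Lie
algebra contains $\xi$. A general reference is \cite{BG08}.

Regular examples are usually built on circle bundles. One finds an integral
K\"ahler form on the base and takes a connection with that curvature. For a
toric example both must be chosen invariant, and the torus action must be
lifted to the total space. None of this is needed if the base is given with
an equivariant embedding in projective space. The circle bundle is then a
submanifold of a round sphere, and it inherits its metric and its symmetries
from the sphere.

This note uses such embeddings to give a short proof of the concluding
theorem of Boyer, Galicki and Ornea \cite[Theorem 4.10]{BGO07}:
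{\it every closed simply connected regular contact $5$-manifold admits a
regular toric Sasakian structure.} Apart from $S^5$, these manifolds are
realized as explicit circle bundles over the equivariant $k$-fold blow-ups
$S_{n,k}$ of the Hirzebruch surfaces $S_n$, and the total space is spin
exactly when $n$ is even. We prove this for all $n$ and $k$ and all choices
of the fixed points blown up. Two details of the printed statement have to
be corrected: the class used there is not K\"ahler when $k\geq1$, and the
number of summands is off by one. Both are explained in Remark
\ref{correction}. The results of \cite{BGO07} on joins and contact fibre
bundles are not used or discussed here.

Section 2 contains the construction, which has a single step. Given a
projective toric surface with a fixed point at $[1:0:\cdots:0]$, replace the
homogeneous coordinates by all monomials of degree $m$ other than $z_0^m$.
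This embeds the blow-up. In Section 3 we iterate the step, starting from the
plane. Cubics give all the spin manifolds and quadrics give all the non-spin
ones, which completes the existence proof. In Section 4 we start from $S_n$
instead and obtain the statement about $S_{n,k}$. No ampleness criterion or
lifting theorem is used, and no basis for the cohomology of the $5$-manifold
is computed. As in \cite{BGO07}, the manifolds are recognized by the
classification of Smale and Barden \cite{Sm62,Bar65}.

The ingredients have a history. The simply connected regular contact
$5$-manifolds were determined by Geiges \cite{Gei91}. The topology of circle
bundles over simply connected $4$-manifolds is described by Duan and Liang
\cite{DL05} and by Hamilton \cite{Ham13}, and we reprove the part we need.
Embedding a blow-up by the Segre map is classical (cf.\ \cite[Exercise
V.3.3]{Har77}). Besides \cite{BGO07}, the closest work is that of Mu\~noz
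and Tralle. In \cite[Theorem 24]{MT22} they obtain regular Sasakian
structures on the same manifolds from classes $dH-\sum E_i$ on the plane
blown up at distinct points. These surfaces are not toric once there are
more than three points. In \cite[Section 3]{MT22} they raise the second
Betti number by passing to a K\"ahler class $N[\omega]-E$ with $N$ large,
and they control $w_2$ by the parity of $N$. We use the same parity device.
The simplification comes from applying it to equivariant embeddings rather
than to K\"ahler classes. The multipliers $2$ and $3$ then always suffice,
and the Sasakian structure and its $3$-torus are obtained by restriction.

\section{The Link Construction}

Manifolds are smooth and connected, and (co)homology has integer
coefficients. A curve on a complex surface and its Poincar\'e dual are
denoted by the same letter. We write $\PP(V)$ for the space of lines in $V$.

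\begin{definition}
An {\bf embedded toric surface} is a compact smooth complex surface
$Z\subset\PP(V)$, where $V$ is a finite dimensional unitary representation
of $T^2$, such that $T^2$ preserves $Z$ and acts effectively on it. Its
{\bf link} is
$$L(Z)=\{z\in V : |z|=1,\ [z]\in Z\}.$$
\end{definition}

Let $h\in H^2(Z)$ be the hyperplane class. The projection $L(Z)\to Z$ is the
restriction of the Hopf fibration, so it is a principal circle bundle with
Euler class $\pm h$. The sign depends on the orientation of the fibres and
plays no role below.

\begin{proposition}\label{link}
The link of an embedded toric surface, with the metric induced from $V$, is
a regular toric Sasakian $5$-manifold.
\end{proposition}

\begin{proof}
The map $(r,z)\mapsto rz$ is an isometry from the metric cone over $L(Z)$
onto $\{z\neq0 : [z]\in Z\}$. This is a complex submanifold of
$V\setminus\{0\}$, hence K\"ahler. The Reeb field is $z\mapsto iz$, and it
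generates the free action of the unit scalars $S^1$. The torus
$S^1\times T^2$ acts by unitary maps, so it preserves the structure. If
$(s,t)$ acts trivially on $L(Z)$, then $t$ acts trivially on $Z$. Thus
$t=1$, and then $s=1$.
\end{proof}

Let $\tilde Z$ be the blow-up of $Z$ at a point, with exceptional curve $E$.
We use the same symbol for a class on $Z$ and its pullback. Since $\tilde Z$
is diffeomorphic to $Z\#\overline{\CP}{}^2$, it is simply connected if $Z$
is, and
\begin{equation}\label{blowtop}
H^2(\tilde Z)=H^2(Z)\oplus\Z E,\qquad E\cdot E=-1,\qquad
w_2(\tilde Z)\equiv w_2(Z)+E.
\end{equation}
The direct sum is orthogonal, and $\equiv$ always means congruence modulo
$2$.

\begin{proposition}\label{blow}
Let $Z\subset\PP(V)$ be an embedded toric surface with hyperplane class $h$,
let $p\in Z$ be a fixed point, and let $m\geq2$ be an integer. Then the
blow-up $\tilde Z$ at $p$, with the induced action, can be realized as an
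embedded toric surface with hyperplane class $mh-E$. It again has a fixed
point.
\end{proposition}

\begin{proof}
The orthogonal complement $W\subset V$ of the line $p$ is $T^2$-invariant.
Let $z\mapsto z'$ be the orthogonal projection onto $W$. The blow-up of
$\PP(V)$ at $p$ is
$$\{([z],[w])\in\PP(V)\times\PP(W) : z'\in\C w\},$$
and $\tilde Z$ is the closure in it of $Z\setminus\{p\}$
\cite[Corollary II.7.15]{Har77}. So $\tilde Z$ is an invariant submanifold
of $\PP(V)\times\PP(W)$. The hyperplane class of the first factor restricts
to $h$. That of the second restricts to $h-E$, because a hyperplane of
$\PP(W)$ pulls back to the proper transform of a hyperplane through $p$. Now
apply the Segre--Veronese embedding
\begin{equation}\label{segre}
\PP(V)\times\PP(W)\longrightarrow\PP\bigl(V^{\otimes(m-1)}\otimes W\bigr),
\qquad([z],[w])\longmapsto[z^{\otimes(m-1)}\otimes w].
\end{equation}
It is equivariant for the tensor product representation, which is unitary,
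and it gives $\tilde Z$ the hyperplane class $(m-1)h+(h-E)=mh-E$. The action
on $\tilde Z$ is effective since it agrees with the original one away from
$E$. Finally, $T^2$ has an invariant complex line in $T_pZ$, and this line
is a fixed point of $E=\PP(T_pZ)$.
\end{proof}

Choose unitary coordinates with $p=[1:0:\cdots:0]$. Away from $E$ we may
take $w=z'$, and the components of \eqref{segre} become, with repetitions,
the monomials of degree $m$ other than $z_0^m$. This is the description
given in the introduction.

\section{Regular Toric Sasakian 5-Manifolds}

We first state the torsion free case of the classification of Smale and
Barden \cite{Sm62,Bar65}. Let $X_\infty$ be the non-trivial $S^3$-bundle
over $S^2$. Let $r(S^2\times S^3)$ be the connected sum of $r$ copies of
$S^2\times S^3$, understood as $S^5$ when $r=0$.

\begin{theorem}[Smale, Barden]\label{SB}
A closed simply connected $5$-manifold $M$ with $H_2(M)\cong\Z^r$ is
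diffeomorphic to $r(S^2\times S^3)$ if $w_2(M)=0$, and to
$X_\infty\#(r-1)(S^2\times S^3)$ otherwise.
\end{theorem}

For a circle bundle these invariants are read off from the base (cf.\
\cite[Theorem 2]{DL05} and \cite[Section 4]{Ham13}). On a simply connected
space we regard cohomology classes of degree two, integral or modulo $2$, as
homomorphisms on $H_2$. An integral class is {\it primitive} if it takes the
value $1$.

\begin{proposition}\label{circle}
Let $\pi:M\to B$ be a principal circle bundle with Euler class $e$ over a
closed simply connected $4$-manifold. Then $M$ is simply connected if and
only if $e$ is primitive. In that case $H_2(M)$ is free of rank $b_2(B)-1$,
and $M$ is spin if and only if $w_2(B)\equiv0$ or $w_2(B)\equiv e$.
\end{proposition}

\begin{proof}
The group $H_2(B)\cong H^2(B)=\mathrm{Hom}(H_2(B),\Z)$ is free. By the
Hurewicz theorem the homotopy sequence of the bundle reads
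$$0\longrightarrow\pi_2(M)\longrightarrow H_2(B)
\stackrel{e}{\longrightarrow}\Z\longrightarrow\pi_1(M)\longrightarrow1.$$
This proves the first claim. For primitive $e$ it also shows that $\pi_*$
identifies $H_2(M)=\pi_2(M)$ with $\ker e$, which is free of rank
$b_2(B)-1$. Since $TM\cong\pi^*TB\oplus\R$, the homomorphism $w_2(M)$ is the
restriction of $w_2(B)$ to $\ker e$. It vanishes exactly when $w_2(B)$
factors through $e:H_2(B)\to\Z$, that is, when $w_2(B)$ is $0$ or the
reduction of $e$.
\end{proof}

\begin{example}\label{plane} {\bf [Links over blow-ups of the plane]}
The plane $\CP^2$, with the action $[z_0:t_1z_1:t_2z_2]$, is an embedded
toric surface with a fixed point, and its link is $S^5$. Let $H$ be the
class of a line. Fix $m\in\{2,3\}$ and apply Proposition \ref{blow} $r\geq1$
times. We get a simply connected embedded toric surface $Z$ with
$b_2(Z)=r+1$. If $E_i$ denotes the pullback of the $i$-th exceptional class,
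then
$$h=m^rH-\sum_{i=1}^rm^{r-i}E_i,\qquad
w_2(Z)\equiv H+\sum_{i=1}^rE_i\not\equiv0.$$
The class $h$ is primitive because $h\cdot E_r=1$. For $m=3$ we have
$h\equiv w_2(Z)$, while for $m=2$ we have $h\equiv E_r\not\equiv w_2(Z)$. By
Proposition \ref{circle} and Theorem \ref{SB},
$$L(Z)\cong\begin{cases}r(S^2\times S^3)&\text{if }m=3,\\
X_\infty\#(r-1)(S^2\times S^3)&\text{if }m=2.\end{cases}$$
\end{example}

This example settles the existence question. Recall that a contact form is
{\it regular} if every point has a flow box which each Reeb orbit crosses at
most once. By the theorem of Boothby and Wang, a closed manifold with such a
form is a principal circle bundle over a closed manifold (\cite{BW58}; see
also \cite[Section 7.2]{Gei08}).

\begin{theorem}\label{existence}
For a closed simply connected $5$-manifold $M$ the following are equivalent:
\begin{enumerate}
\item $M$ admits a regular toric Sasakian structure;
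\item $M$ admits a regular contact form;
\item $H_2(M)$ is torsion free.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Given (2), $M$ is a principal circle bundle over a
closed $4$-manifold. The base is simply connected because $M$ is and the
fibres are connected, so Proposition \ref{circle} gives (3). Given (3),
Theorem \ref{SB} shows that $M$ is diffeomorphic to one of the links of
Example \ref{plane}, and Proposition \ref{link} gives (1).
\end{proof}

\begin{remark}
Oh \cite{Oh83} proved that a closed simply connected $5$-manifold with an
effective smooth $T^3$ action has torsion free $H_2$. So the existence of
such an action is a fourth equivalent condition. This recovers
\cite[Theorem 4.9]{BGO07}, which was deduced there from Oh's theorem
together with \cite{Yam01} and \cite{BG00}.
\end{remark}

\section{Blow-ups of Hirzebruch Surfaces}

To realize the same manifolds over the surfaces $S_{n,k}$ we only have to
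change the starting point of the iteration.

\begin{example}\label{scroll} {\bf [Rational normal scrolls]}
For $n\geq0$ the Hirzebruch surface $S_n$ is the quotient of
$(\C^2\setminus\{0\})^2$ by
$$(x_0,x_1,y_0,y_1)\sim(\lambda x_0,\lambda x_1,\mu y_0,\lambda^n\mu y_1),
\qquad\lambda,\mu\in\C^*.$$
The torus $T^2$ acts effectively by rotating $x_1$ and $y_1$, and it fixes
the point $x_1=y_1=0$. The surface is a $\CP^1$-bundle over $\CP^1$, hence
simply connected. The fibre $F=\{x_1=0\}$ and the section $C=\{y_1=0\}$ form
a basis of $H^2(S_n)$, with $C\cdot C=n$, $C\cdot F=1$ and $F\cdot F=0$.
Wu's formula $w_2\cdot x\equiv x\cdot x$ therefore gives
$w_2(S_n)\equiv nF$.

For an integer $l\geq1$ consider the monomials
$$y_0x_0^{n+l-a}x_1^a\quad(0\leq a\leq n+l),\qquad
y_1x_0^{l-b}x_1^b\quad(0\leq b\leq l).$$
They all scale by $\lambda^{n+l}\mu$, and they define the classical scroll
embedding of $S_n$. Indeed, each of the four charts
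$\{x_iy_j\neq0\}\cong\C^2$ is the set where one of the monomials is
non-zero. After normalizing $x_i=y_j=1$, that monomial equals $1$ and the
two coordinates of the chart occur among the others. The torus multiplies
each monomial by a character, so $S_n$ becomes an embedded toric surface.
The hyperplane section $y_1x_1^l=0$ shows that its hyperplane class is
$h_0=C+lF$.
\end{example}

Let $S_{n,k}$ be any surface obtained from $S_n$ by $k\geq0$ successive
blow-ups at fixed points. Starting from Example \ref{scroll}, apply
Proposition \ref{blow} with $m=2$ at the first blow-up and $m=3$ at all
later ones. This makes $S_{n,k}$ an embedded toric surface with hyperplane
class $h_k$, where
\begin{equation}\label{classes}
h_0=C+lF,\qquad
h_k=2\cdot3^{k-1}(C+lF)-\sum_{i=1}^k3^{k-i}E_i\quad(k\geq1).
\end{equation}
Being a hyperplane class, $h_k$ is K\"ahler. It is primitive, since
$h_0\cdot F=1$ and $h_k\cdot E_k=1$ for $k\geq1$. By Propositions \ref{link}
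and \ref{circle}, the link is a simply connected regular toric Sasakian
manifold with $H_2\cong\Z^{k+1}$. From \eqref{blowtop} and \eqref{classes}
we get
$$w_2(S_{n,k})\equiv nF+E_1+\cdots+E_k,\qquad
h_k\equiv E_1+\cdots+E_k\quad(k\geq1).$$
If $n$ is even, $w_2(S_{n,k})$ is zero for $k=0$ and congruent to $h_k$ for
$k\geq1$, so the link is spin. If $n$ is odd, $w_2(S_{n,k})$ involves $F$
but not $C$. It is then congruent neither to $0$ nor to $h_k$, for any
$k\geq0$, so the link is not spin. Together with Theorem \ref{SB} this
proves the following.

\begin{theorem}\label{main}
Let $n,k\geq0$ and $l\geq1$ be integers, and let $S_{n,k}$ be any
equivariant $k$-fold blow-up of $S_n$. The class $h_k$ of \eqref{classes} is
a primitive integral K\"ahler class, and the total space $M_{n,k}$ of the
corresponding circle bundle carries a regular toric Sasakian structure whose
Reeb orbits are the fibres. There are diffeomorphisms
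$$M_{n,k}\cong\begin{cases}(k+1)(S^2\times S^3)&\text{if $n$ is even},\\
X_\infty\#k(S^2\times S^3)&\text{if $n$ is odd}.\end{cases}$$
In particular, by Theorems \ref{SB} and \ref{existence}, every closed simply
connected regular contact $5$-manifold other than $S^5$ is diffeomorphic to
some $M_{n,k}$.
\end{theorem}

\begin{remark}\label{correction}
We compare this with the wording of \cite[Theorem 4.10]{BGO07}. That
statement has $k$ summands in place of $k+1$. The count $k+1$ is forced by
$b_2(S_{n,k})=k+2$, and it appears in the discussion which precedes the
theorem there.

The class used there is $e=C+lF+E_1+\cdots+E_k$, subject to the condition
$e\cdot e=2l+n-k>0$. For $k=0$ it is our $h_0$. For $k\geq1$ it is not
K\"ahler, and changing the signs of the $E_i$ does not help. Indeed
$e\cdot F=1$, whereas the fibre containing the first exceptional curve has
at least two components, and an integral K\"ahler class has degree at least
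$1$ on each of them. So a different class is unavoidable. The class
\eqref{classes} yields the stated dependence on the parity of $n$, and it
needs no inequality between $l$, $n$ and $k$.

The circle bundle with Euler class $e$ can also be identified. Let $k\geq1$.
Since $e\cdot F=1$ and $w_2(S_{n,k})\cdot F\equiv0$, the class $e$ is
primitive and is not congruent to the non-zero class $w_2(S_{n,k})$. By
Proposition \ref{circle} and Theorem \ref{SB} the total space is
$X_\infty\#k(S^2\times S^3)$ for every $n$. Thus the assertion of
\cite{BGO07} that this particular manifold admits a regular toric Sasakian
structure is true as well, by Theorem \ref{existence}.
\end{remark}

\end{document}
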